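# Flavor-changing top quark decays in R-parity-violating supersymmetry beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decays $t\to cV$ ($V=Z,\gamma,g$) induced by the baryon-number-violating couplings $\lambda''$. At one loop the $Z$ boson couples to this transition only through electric charge. The weak-isospin part of the amplitude starts at two loops but is enhanced by $m_t^2/(s_W^2M_Z^2)$. We compute it analytically at orders $\lambda''^4$ and $\alpha_s\lambda''^2$, for arbitrary couplings and heavy singlet down squarks. For 2 TeV squarks it multiplies $Br(t\to cZ)$ by 1.9 at weak coupling, by 0.2 near $\lambda''_{3jk}=1.6$, and by about 25 at the perturbative limit. For the other two modes we prove the leading-order bounds $Br(t\to cg)\le3.5\times10^{-3}\,Br(t\to cd\bar d)$ and $Br(t\to c\gamma)\le7.9\times10^{-5}\,Br(t\to cd\bar d)$. The constants are independent of couplings and masses, and optimal to within 18%.

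---

The flavor changing neutral current (FCNC) decays of the top quark are unobservably rare in the standard model (SM) [1], so any signal would point to new physics. The ATLAS collaboration has set the 95% C.L. limits [2]

$$Br(t\to cZ)<1.2\times10^{-4},\qquad Br(t\to cg)<3.7\times10^{-4},\tag{1}$$

the first for a right-handed coupling.

Yang, Young and Zhang [3] computed these decays in the minimal supersymmetric model with R-parity violation. With $\lambda''$ couplings and light squarks they obtained branching ratios up to $10^{-3}$, $10^{-4}$ and $10^{-5}$ for $g$, $Z$ and $\gamma$. Later work treated $t\to ch$ [4], FCNC top production [5] and three-body decays [6], and updated the two-body rates [7]. Ref. [8] quotes $10^{-6}$ as the ceiling for the $Z$ and gluon modes. To our knowledge all these results are at most of one-loop order.

In this paper we show that one loop is not sufficient for $t\to cZ$, and we supply the missing two-loop amplitude. We also bound the other two modes for all couplings and squark masses.

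Two known facts motivate the calculation. Four-quark operators containing top quarks mix into $Z$ couplings through the top Yukawa coupling [9]. Also, a two-loop term can dominate an accidentally small one-loop FCNC amplitude, as it does in $c\to u\gamma$ [10]. The use of an off-shell quark loop as a building block is borrowed from $b\to s\gamma$ [11].

The relevant superpotential is

$${\cal W}=\tfrac12\lambda''_{ijk}\,\epsilon^{\alpha\beta\gamma}U^c_{i\alpha}D^c_{j\beta}D^c_{k\gamma},\qquad\lambda''_{ijk}=-\lambda''_{ikj}.\tag{2}$$

With $\chi_j=(d_{jR})^c$ and $S_a=\tilde d_{aR}^{\,*}$, it gives

$${\cal L}=-\lambda''_{ija}\,\epsilon^{\alpha\beta\gamma}\,\bar u_{i\alpha}P_L\chi_{j\beta}\,S_{a\gamma}+{\rm h.c.}\tag{3}$$

We neglect all quark masses and Higgs Yukawa couplings except those of the top, and write $m\equiv m_t$. We also neglect left-right mixing of the down squarks and flavor mixing of the up squarks. Superpartners that carry weak isospin are taken to be decoupled.

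A common rotation of $\chi_j$ and $S_a$ diagonalizes the squark mass matrix. Arbitrary masses $M_a$ therefore cover arbitrary flavor mixing among the $\tilde d_R$. Define

$$X_{ab}=\sum_j\lambda''_{2ja}\lambda''^*_{3jb},\qquad Y_{ab}=\sum_j\lambda''_{3ja}\lambda''^*_{3jb},\qquad N_a=\frac{X_{aa}}{8\pi^2},\tag{4}$$

and $z=M_Z^2/m^2$, $r_a=m^2/M_a^2$, $L_a=\ln(M_a^2/m^2)$, $\zeta_n=\zeta(n)$.

The amplitudes for $t(p_t)\to c(p_c)V(q)$ are $-i\epsilon^*_\rho$ times $(g/c_W)V_Z^\rho$, $eV^\rho_\gamma$ and $g_sT^AV_g^\rho$. Terms proportional to $q^\rho$ drop out, so each effective vertex has the form

$$V^\rho=A\,G^\rho+B\,H^\rho,\qquad G^\rho=\bar u_c\gamma^\rho P_Ru_t,\qquad H^\rho=\frac{2p_c^\rho}{m}\,\bar u_cP_Lu_t .\tag{5}$$

For a transverse $Z$ one has $\epsilon^*\!\cdot H=0$, and for a longitudinal one $\epsilon^*\!\cdot H=(1-z)\,\epsilon^*\!\cdot G$. Normalizing to the tree-level $t\to bW$ width, with $x_W=M_W^2/m^2$,

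$$Br(t\to cZ)=\frac{2(1-z)^2}{(1-x_W)^2(1+2x_W)}\Big[\,|A_Z+(1-z)B_Z|^2+2z|A_Z|^2\Big].\tag{6}$$

The $Z$ couples to the current $J_3-s_W^2J_{\rm em}$, so

$$V_Z=V_3-s_W^2V_\gamma .\tag{7}$$

We compute each of these two terms at its first nonvanishing order.

**One-loop vertex:** Consider an off-shell top of momentum $p=p_c+k$ going to an on-shell charm quark and an off-shell gluon of momentum $k$. The gluon is emitted from $\chi$, from $S$, or from the charm line after the $t$–$c$ self-energy. By the Ward identity the sum is conserved. For one squark it equals $-ig_sT^AN_a{\cal B}^\mu$, with

$${\cal B}^\mu=\bar u_c\Big[f_1\,(k^2\gamma^\mu-k^\mu\not\!k)+2f_2\,(p_c\!\cdot\!k\,\gamma^\mu-p_c^\mu\not\!k)\Big]P_R .\tag{8}$$

The form factors can be read from the terms not proportional to $\gamma^\mu$, which are finite. After Feynman parametrization, emission from $\chi$ and from $S$ gives, respectively,

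$$-\frac{2x_1[x_3p_c^\mu+(1-x_1)k^\mu]\not\!k}{\Delta_F},\qquad\frac{x_1[2x_3p_c^\mu+(1-2x_1)k^\mu]\not\!k}{\Delta_S},$$

where

$$\Delta_F=x_3M^2-x_1x_3p^2-x_1x_2k^2,\qquad\Delta_S=(1-x_3)M^2-x_1x_3p^2-x_1x_2k^2 .$$

Each line carries half of the color charge. Integrating over the simplex $x_1+x_2+x_3=1$,

$$f_1=\frac12\int\!dx\left[\frac{2x_1(1-x_1)}{\Delta_F}-\frac{x_1(1-2x_1)}{\Delta_S}\right],\qquad f_2=\frac12\int\!dx\,x_1x_3\left[\frac1{\Delta_F}-\frac1{\Delta_S}\right].\tag{9}$$

For $|p^2|,|k^2|\ll M^2$ these become

$$f_1=\frac1{6M^2}\Big[\ln\frac{M^2}{-k^2}+\frac34\Big],\qquad f_2=\frac1{24M^2}.\tag{10}$$

Each line also carries half of the electric charge. For an on-shell top we therefore have $V_\gamma=\frac23V_g$, with

$$V_g=\sum_aN_a\Big\{\big[q^2f_1+(m^2-q^2)f_2\big]G-m^2f_2H\Big\}.\tag{11}$$

No field in the loop has weak isospin, so $V_3=0$ at this order. This is visible in the form factors of Ref. [3]. The one-loop $Z$ amplitude is thus proportional to $s_W^2$, and its logarithm comes with the small coefficient $s_W^2z/9\simeq0.007$.

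**Two-loop diagrams:** We neglect electroweak gauge couplings inside loops. The current $J_3$ then reaches the $\lambda''$ vertices only through a top line.

Suppose first that $J_3$ acts before a one-particle-reducible $t$–$c$ self-energy $\Sigma(p_c)=\sigma\not\!p_cP_R+\sigma'P_L$. The $\sigma$ term is annihilated by $\bar u_c$. The $\sigma'$ term starts at two loops, where it multiplies $\bar u_cP_L(\not\!p_c+m)\gamma^\rho P_L=0$. All such graphs vanish.

This class contains every two-loop graph with a Higgs or Goldstone exchange, because these bosons attach neither to the charm quark nor to the $\chi S$ loop. Irreducible graphs with a gluino contain no internal top quark.

The remaining graphs have $J_3$ inserted in an internal top propagator. Between two $\lambda''$ vertices the insertion is

$$P_R\frac{\not\!p+m}{D}\,\frac{\gamma^\rho P_L}2\,\frac{\not\!p'+m}{D'}P_L=\frac{m^2\gamma^\rho P_L}{2DD'},\tag{12}$$

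where $p=k+p_c$, $p'=k+p_t$, $D=p^2-m^2$ and $D'=p'^2-m^2$. There are two classes:

- At order $\lambda''^4$, a top loop corrects either the $\chi$ or the $S$ propagator of the one-loop graph. No crossed topology exists, since every propagator joins a $\lambda''$ vertex to a $\lambda''^*$ vertex.
- At order $\alpha_s\lambda''^2$, the gluon in Eq. (8) is absorbed by the incoming top, which then emits the $Z$.

Both classes are ultraviolet and infrared finite, so we work in four dimensions. For $M_a\gg m$ we use the large-mass expansion [12]. We insert a regulator $(-k^2)^\delta$ and add the hard region $k\sim M$ to the soft region $k\sim m$. The poles in $\delta$ must cancel in the sum. The omitted terms are of relative order $m^2/M^2$, up to logarithms. We set $m=1$ in intermediate steps.

Define

$$\langle F\rangle=\int\frac{d^4k}{i\pi^2}\,\frac{(-k^2)^\delta F}{DD'} .\tag{13}$$

In the soft region we combine $D'$ and $D$ with weights $x$ and $1-x$, and then combine the result with $-k^2$ using a parameter $y$. Let

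$$P=(1-x)p_c+xp_t,\qquad R=1-x+xy[1-(1-x)z],\qquad R_1=R|_{y=1}.$$

For a polynomial $F(k)$ with quadratic part $F_{\alpha\beta}k^\alpha k^\beta$, one finds

$$\langle1,\,k^\alpha\rangle=\int_0^1\!dx\,dy\;y(1-y)^{-1-\delta}(yR)^\delta\,\{1,\,-yP^\alpha\},\tag{14}$$

$$\Big\langle\frac F{k^2}\Big\rangle=-\int_0^1\!dx\,dy\;y(1-y)^{-\delta}(yR)^\delta\Big[\frac{F(-yP)}{yR}+\frac{F^\alpha{}_\alpha}{2\delta}\Big].\tag{15}$$

The dependence on $z$ enters through three integrals:

$$\begin{aligned}I_1&=\int\!dx\,\ln R_1=-\frac z6-\frac{z^2}{60}+\dots,\\ I_2&=\int\!dx\,dy\;y\ln R=\zeta_2-\frac74-(5-3\zeta_2)z+\dots,\\ I_3&=\int\!dx\,dy\,\frac{y\ln R-\ln R_1}{1-y}-\frac12\int\!dx\,\ln^2R_1=3-2\zeta_2+\Big(\frac{67}{36}-\zeta_2\Big)z+\dots\end{aligned}\tag{16}$$

Expanding Eq. (14) in $\delta$ gives

$$\langle1\rangle=-\frac1\delta-1-I_1+\delta\,(I_3-\zeta_2),\qquad\langle p'^\rho\rangle=p_c^\rho\,\Big[\frac12+\delta\Big(\frac12+I_2\Big)\Big].\tag{17}$$

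**The $\lambda''^4$ term:** Both graphs have color factor 4 and flavor factor $X_{ab}Y_{ba}$. At leading power the outer loop momentum $\ell$ is of order $M$, so external momenta matter only in $D$ and $D'$. Including the sign of the closed fermion loop in the second graph,

$$\begin{aligned}V_3^\rho=4m^2\sum_{ab}X_{ab}Y_{ba}\int\frac{d^4k\,d^4\ell}{(2\pi)^8}\,&\frac{1}{DD'\,\ell^2(\ell^2-M_a^2)}\\ \times\,\bar u_c\bigg[&-\frac{\not\!\ell\,\gamma^\rho\!\not\!\ell}{2\ell^2[(\ell-k)^2-M_b^2]}+\frac{\not\!\ell\,(\ell+k)^\rho}{(\ell+k)^2(\ell^2-M_b^2)}\bigg]P_Ru_t .\end{aligned}\tag{18}$$

Symmetric integration makes both terms proportional to $G^\rho$, and we write

$$V_3=\frac{m^2}{(16\pi^2)^2}\sum_{ab}X_{ab}Y_{ba}\,{\cal F}_{ab}\,G .$$

After Wick rotation, with $s=\ell_E^2$, each contribution to ${\cal F}_{ab}$ is an integral with measure $ds/[(s+M_a^2)(s+M_b^2)]$. The soft region gives the integrand $2\langle1\rangle$. In the hard region the $k$ integrals of the two graphs give

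$$(s+M_b^2)\int\frac{d^4k_E}{\pi^2}\frac{(k_E^2)^{\delta-2}}{(\ell-k)_E^2+M_b^2}=\frac1\delta+1+\ln(s+M_b^2)-\frac{M_b^2}s\ln\Big(1+\frac s{M_b^2}\Big),$$

$$\int\frac{d^4k_E}{\pi^2}\,(k_E^2)^{\delta-2}\,\frac{\ell_E\cdot(\ell+k)_E}{(\ell+k)_E^2}=\frac1\delta+\ln s .$$

The first follows from one Feynman parameter. In the second, with $K=k_E^2$, the angular average of the last factor is $1-K/2s$ for $K<s$ and $s/2K$ for $K>s$. The poles cancel, leaving

$${\cal F}_{ab}=\int_0^\infty\!\frac{ds}{(s+M_a^2)(s+M_b^2)}\left[\ln\frac{s(s+M_b^2)}{m^4}-\frac{M_b^2}s\ln\Big(1+\frac s{M_b^2}\Big)-1-2I_1\right].\tag{19}$$

For equal masses, ${\cal F}=(2L+1-\zeta_2-2I_1)/M^2$.

**The $\alpha_s\lambda''^2$ term:** With $C_F=4/3$ this class gives

$$V_3^\rho=\frac{\alpha_sm}{6\pi}\sum_aN_a\Big\langle\frac{{\cal N}^\rho}{k^2}\Big\rangle,\qquad{\cal N}^\rho={\cal B}^\mu\gamma^\rho P_L(\not\!p'+m)\gamma_\mu u_t .\tag{20}$$

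It is independent of the gluon gauge because $k_\mu{\cal B}^\mu=0$.

The $k^\mu$ term of ${\cal B}^\mu$ does not contribute. Indeed, $(\not\!p'+m)\not\!k\,u_t=D'u_t$, and the remaining integral depends only on $p_c$, so it is proportional to $\bar u_c\!\not\!p_c=0$. Contracting the other terms gives

$${\cal N}^\rho=\bar u_c\Big\{(k^2f_1+2p_c\!\cdot\!k\,f_2)(4p'^\rho P_L-2m\gamma^\rho P_R)-2f_2\not\!k\,\gamma^\rho(\not\!p'\!\not\!p_cP_L+m\not\!p_cP_R)\Big\}u_t .\tag{21}$$

In the hard region the leading term is odd in $k$, so we expand to first order in $p_c$, $p_t$ and $m$. We use

$$\frac1{DD'}=\frac1{k^4}\Big[1-\frac{2k\cdot(p_c+p_t)}{k^2}\Big],\qquad f_1(p^2,k^2)=f_1+2p_c\!\cdot\!k\,f_1',$$

where $f_1'=\partial f_1/\partial p^2$. All form factors are now evaluated at $p^2=k^2=-K$. Averaging over the direction of $k$,

$$\Big\langle\frac{\cal N}{k^2}\Big\rangle_{\rm hard}=\int_0^\infty\!dK\,K^{\delta-1}\big[-2f_1G+(2f_2-Kf_1')H\big].\tag{22}$$

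Both denominators in Eq. (9) now have the form $\kappa M^2+\beta K$ with $\beta=x_1(1-x_1)$, and

$$\int_0^\infty\!\frac{dK\,K^{\delta-1}}{\kappa M^2+\beta K}=\frac\pi{\sin\pi\delta}\,(\kappa M^2)^{\delta-1}\beta^{-\delta}.$$

Integrating over $x_3$ and writing $w=x_1$, we obtain

$$\begin{aligned}2M^{2-2\delta}\!\int\!dK\,K^{\delta-1}f_1&=\frac\pi{\sin\pi\delta}\Big[\frac2{\delta(2-\delta)(3-\delta)}-\int_0^1\!dw\,\frac{w(1-2w)}{(1-w)^\delta}\,\frac{w^{-\delta}-1}\delta\Big]\\&=\frac1{3\delta^2}+\frac1{4\delta}+\frac{95}{216}+\frac{\zeta_2}6,\\[1mm] 2M^{2-2\delta}\!\int\!dK\,K^{\delta-1}f_2&=\frac\pi{\sin\pi\delta}\Big[\frac1{(1+\delta)(2-\delta)(3-\delta)}-\int_0^1\!dw\,\frac{w^{1-\delta}}{(1-w)^\delta}\Big(\frac{1-w^\delta}\delta-\frac{1-w^{1+\delta}}{1+\delta}\Big)\Big]\\&=\frac1{12\delta}-\frac{67}{72}+\frac{\zeta_2}2,\\[1mm] 2M^2\!\int\!dK\,f_1'&=\frac13-\int_0^1\!dw\,\frac{w(1-2w)(w-1-\ln w)}{1-w}=\zeta_2-\frac43 .\end{aligned}\tag{23}$$

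The expansions use $\int_0^1w^n\ln w\ln(1-w)\,dw=1-\zeta_2/2$ for $n=1$ and $71/108-\zeta_2/3$ for $n=2$. Hence

$$M^2\Big\langle\frac{\cal N}{k^2}\Big\rangle_{\rm hard}=-e^{\delta L}\Big[\frac1{3\delta^2}+\frac1{4\delta}+\frac{95}{216}+\frac{\zeta_2}6\Big]G+\Big[\frac1{12\delta}+\frac L{12}-\frac{19}{72}\Big]H .\tag{24}$$

In the soft region we use Eq. (10). The logarithm in $f_1$ is generated by differentiating Eq. (17) with respect to $\delta$.

For the $f_2$ term we apply Eq. (15) to the coefficient $F$ of $f_2$ in Eq. (21). Its quadratic part gives $F^\alpha{}_\alpha=8H$. To evaluate $F(-yP)$ we need

$$\bar u_c\!\not\!p_t\gamma^\rho P_Lu_t=H^\rho-G^\rho,\qquad\bar u_c\!\not\!p_t\gamma^\rho\!\not\!p_cP_Ru_t=H^\rho-(1-z)G^\rho .$$

These give

$$\begin{aligned}F(-yP)&=-2xy(1-z)\big[(1-y)H-G\big]+2xy\big\{(1-xy)(1-z)(H-G)+xy\,[H-(1-z)G]\big\}\\&=2y^2(\partial_yR)\,H .\end{aligned}$$

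After an integration by parts in $y$, the two terms of Eq. (15) are $-(2I_1-4I_2)H$ and $-(2/\delta+2+4I_2)H$. Therefore

$$M^2\Big\langle\frac{\cal N}{k^2}\Big\rangle_{\rm soft}=\frac13\Big(L+\frac34-\partial_\delta\Big)\Big\{-\langle1\rangle G+\Big[\frac12+\delta\Big(\frac12+I_2\Big)\Big]H\Big\}-\frac1{12}\Big(\frac1\delta+1+I_1\Big)H .\tag{25}$$

The double and single poles cancel between Eqs. (24) and (25). The sum is $(-UG+WH)/6$, where

$$\begin{aligned}U(L)&=L^2-\frac L2+\frac{41}{36}+3\zeta_2-\Big(2L+\frac32\Big)I_1-2I_3,\\ W(L)&=\frac{3L}2-\frac73-\frac{I_1}2-2I_2 .\end{aligned}\tag{26}$$

Collecting Eqs. (7), (11), (19) and (26), we arrive at our main result:

$$\boxed{\begin{aligned}A_Z&=-\sum_aN_ar_a\Big\{\frac{s_W^2}9\Big[z\Big(L_a-\ln z+i\pi+\frac34\Big)+\frac{1-z}4\Big]+\frac{\alpha_s}{36\pi}U(L_a)\Big\}\\&\quad+\frac{m^2}{(16\pi^2)^2}\sum_{ab}X_{ab}Y_{ba}\,{\cal F}_{ab},\\ B_Z&=\sum_aN_ar_a\Big\{\frac{s_W^2}{36}+\frac{\alpha_s}{36\pi}W(L_a)\Big\}.\end{aligned}}\tag{27}$$

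The $s_W^2$ terms are the heavy-squark limit of the one-loop amplitude. The other terms are new.

The leading logarithms can be checked against the known mixing of dimension-six operators [9],

$$16\pi^2\frac{dC_{Hu}^{23}}{d\ln\mu}=-16y_t^2C_{uu}^{2333}+\dots,\qquad A_Z\supset-\frac{v^2}2C_{Hu}^{23},$$

where $m=y_tv/\sqrt2$. For a common squark mass, the box contributes $-{\rm tr}(XY)/(64\pi^2M^2)$ to $C_{uu}^{2333}$. The gluon penguin contributes $g_s^2\sum_aN_a\ln(M^2/\mu^2)/(36M^2)$. Running from $M$ to $m$ reproduces the term $2L/M^2$ in ${\cal F}$ and the term $L^2$ in $U$, including their signs.

**Numerical results for $t\to cZ$:** We take $m=172.5$ GeV, $M_Z=91.19$ GeV, $M_W=80.37$ GeV and $s_W^2=0.231$. In Eq. (27) we use $\alpha_s=0.10$, a value appropriate between $m$ and $M$. The series in Eq. (16) give $I_1\simeq-0.048$, $I_2\simeq-0.12$ and $I_3\simeq-0.23$, so that

$$U\simeq L^2-0.40L+6.60,\qquad W\simeq1.5L-2.06 .$$

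Color-triplet scalars decaying to two jets are excluded between 80 and 520 GeV [13], so heavy squarks are the case of interest. For a common mass $M$, define

$$\Lambda=\sum_{j<k}\lambda''_{2jk}\lambda''^*_{3jk},\qquad\lambda_t^2=\sum_{j<k}|\lambda''_{3jk}|^2 .$$

Here $\Lambda$ is the combination introduced in Ref. [3]. Antisymmetry of the couplings gives ${\rm tr}X=2\Lambda$ and ${\rm tr}(XY)=2\Lambda\lambda_t^2$. Eq. (6) then becomes

$$Br(t\to cZ)=1.18\,\Big|\frac{\Lambda m^2}{4\pi^2M^2}\Big|^2\big(|a_L|^2+0.559\,|a_T|^2\big).\tag{28}$$

For $M=2$ TeV the reduced helicity amplitudes are

$$\begin{aligned}a_L&=(0.0497+0.0225i)+0.0220-0.0293\,\lambda_t^2,\\ a_T&=(0.0543+0.0225i)+0.0253-0.0293\,\lambda_t^2 .\end{aligned}\tag{29}$$

The three terms in each line are the one-loop, $\alpha_s\lambda''^2$ and $\lambda''^4$ contributions. The gluon term adds about 45% to the real part of the one-loop amplitude. The $\lambda''^4$ term has the opposite sign and exceeds the one-loop amplitude in modulus for $\lambda_t\gtrsim1.4$.

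The table gives the one-loop rate and the factor by which the two-loop terms multiply it.

| $M$ | one-loop $Br/\lvert\Lambda\rvert^2$ | $\lambda_t\to0$ | $1$ | $1.25$ | $1.6$ | $2.5$ | $3.5$ |
|---|---|---|---|---|---|---|---|
| 1 TeV | $2.3\times10^{-9}$ | 1.6 | 0.79 | 0.48 | 0.24 | 2.6 | 17 |
| 2 TeV | $2.1\times10^{-10}$ | 1.9 | 0.82 | 0.43 | 0.17 | 3.9 | 26 |

The rate is therefore not a function of $\Lambda$ and $M$ alone, as it is at one loop.

At the perturbative limit $\lambda''_{2jk}=\lambda''_{3jk}=3.5$ for one pair $jk$, and $M=2$ TeV, $Br(t\to cZ)$ rises from $3\times10^{-8}$ to $8\times10^{-7}$. The one-loop gluon mode at that point is $4\times10^{-8}$. The $Z$ mode is then the largest of the three by a factor of about 20.

**Bounds on $t\to cg$ and $t\to c\gamma$:** We now drop the heavy-squark expansion and allow any $M_a\ge m$. Introduce the $3\times3$ matrix

$${\cal P}_{j'j}(s)=\sum_a\frac{\lambda''_{2j'a}\lambda''^*_{3ja}}{M_a^2-s}.$$

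It is the squark-exchange factor in the tree-level decay $t\to c\,d_{j'}\bar d_j$, with $s=(p_c+p_d)^2$. The squared amplitude, averaged over the spin and color of the top, is $2s(m^2-s)|{\cal P}_{j'j}|^2$. Summing over flavors,

$$\Gamma(t\to cd\bar d)=\frac{m^5}{128\pi^3}\int_0^1\!dw\;w(1-w)^2\sum_{jj'}|{\cal P}_{j'j}(wm^2)|^2 .\tag{30}$$

The loop amplitude is a moment of the same function over the same interval. To see this, set $p^2=m^2$ and $k^2=0$ in $f_2$. Substitute $w=x_1$ in its first term and $w=x_1x_3/(1-x_3)$ in its second. Eq. (11) then gives

$$A_g=\frac{m^2}{16\pi^2}\int_0^1\!dw\;w\,[\,2(1-w)+\ln w\,]\;{\rm tr}\,{\cal P}(wm^2),\tag{31}$$

and the widths are $\Gamma(t\to cg)=\alpha_sm|A_g|^2/3$ and $\Gamma(t\to c\gamma)=\alpha m|A_g|^2/9$.

The matrix $\lambda''_{2j'a}$ is antisymmetric and $3\times3$, so ${\cal P}$ has rank at most two. Hence $|{\rm tr}\,{\cal P}|^2\le2\sum|{\cal P}_{j'j}|^2$. The Cauchy–Schwarz inequality with weight $w(1-w)^2$ now gives $|A_g|^2\le I\,\Gamma(t\to cd\bar d)/(\pi m)$, where

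$$I=\int_0^1\!dw\;w\Big[2+\frac{\ln w}{1-w}\Big]^2=2+4(1-\zeta_2)+2(\zeta_2-\zeta_3)=0.306 .$$

With $\alpha_s(m)=0.108$ and $\alpha=1/137$ we conclude that, at leading order,

$$\begin{aligned}Br(t\to cg)&\le\frac{\alpha_sI}{3\pi}\,Br(t\to cd\bar d)=3.5\times10^{-3}\,Br(t\to cd\bar d),\\ Br(t\to c\gamma)&\le\frac{\alpha I}{9\pi}\,Br(t\to cd\bar d)=7.9\times10^{-5}\,Br(t\to cd\bar d).\end{aligned}\tag{32}$$

These bounds are nearly attained. For a single product $\lambda''_{2jk}\lambda''^*_{3jk}$ with both squarks at $M=m$, they hold as equalities with $I$ replaced by $2(2-\zeta_2)^2=0.82\,I$. The proof also applies to $M_a<m$ if the same complex squark masses are used in the tree and loop amplitudes.

In particular, the value $Br(t\to cg)=10^{-3}$ of Ref. [3] requires $Br(t\to cd\bar d)>0.28$. This exceeds even the $2\sigma$ Tevatron limit of 0.22 derived in Ref. [6], for every choice of couplings and masses.

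Several comments on these results are in order.

**(a)** Eq. (27) contains the leading term of each current in Eq. (7). We have not computed the two-loop correction to $s_W^2V_\gamma$, which lacks the top-mass enhancement. We estimate its QCD part as a fraction $(\alpha_s/2\pi)\ln(M^2/M_Z^2)\sim10\%$ of the one-loop amplitude. Higher orders matter most near the cancellation at $\lambda_t\simeq1.6$ and in the last column of the table, so those entries are indicative. The separate final state $cZg$ is not included.

**(b)** A left-handed stop as light as the down squarks would add terms to $V_3$, through stop mixing and through the $F$-term vertex $m\lambda''\,\tilde t_L\tilde d_R\tilde d_R$. These decouple with its mass and are not included. Eq. (27) holds for any gluino and right-handed up-squark masses.

**(c)** For heavy degenerate squarks, the two-loop QCD logarithms of the photon and gluon modes follow from known anomalous dimensions. We use the operator basis of Ref. [10] with reversed chiralities, normalized to ${\rm tr}X/2M^2$. Squark exchange and Eq. (10) give $C_1=-1$, $C_2=1$, $C_7^{\rm eff}=\frac1{18}$ and $C_8^{\rm eff}=\frac1{12}$.

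The required entries are $\gamma_{17}=0$, $\gamma_{18}=3$, $\gamma_{27}=8Q_d+\frac{16}{27}Q_u$, $\gamma_{28}=\frac{70}{27}$, $\gamma_{77}=\frac{32}3$, $\gamma_{87}=\frac{32}3Q_u$ and $\gamma_{88}=\frac{28}3$. The photon and gluon amplitudes are then multiplied by

$$1+\frac{88}9\,\frac{\alpha_s}{4\pi}L\qquad\text{and}\qquad1-\frac{20}9\,\frac{\alpha_s}{4\pi}L,$$

that is, by 1.38 and 0.91 at 2 TeV. The non-logarithmic two-loop terms in these modes have not been computed.

**(d)** The enhanced $Z$ rate remains well below the limit in Eq. (1). Large couplings are also constrained by dijet and single-top data; see Ref. [14] for related first-generation operators. We have not imposed these constraints, so the table shows the size of the two-loop effect and does not identify an allowed region.

**(e)** All formulas apply to $t\to uV$ after the replacement $\lambda''_{2jk}\to\lambda''_{1jk}$. Eq. (27) also applies to any weak-singlet, color-triplet scalar diquark with the interaction (3).

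In summary, we have computed the weak-isospin part of the $t\to cZ$ amplitude induced by $\lambda''$ couplings, which first appears at two loops. It is comparable to the one-loop amplitude even at weak coupling and dominates at strong coupling. For squark masses of 1–2 TeV it changes the branching ratio by factors between about 0.2 and 25. The gluon and photon modes obey the nearly optimal leading-order bounds (32) for all couplings and squark masses.

## References

[1] G. Eilam, J. L. Hewett and A. Soni, Phys. Rev. D **44**, 1473 (1991); erratum, D **59**, 039901 (1999).

[2] ATLAS Collaboration, Phys. Rev. D **108**, 032019 (2023); Eur. Phys. J. C **82**, 334 (2022).

[3] J. M. Yang, B.-L. Young and X. Zhang, Phys. Rev. D **58**, 055001 (1998), hep-ph/9705341.

[4] G. Eilam, A. Gemintern, T. Han, J. M. Yang and X. Zhang, Phys. Lett. B **510**, 227 (2001).

[5] J. Cao, Z. Heng, L. Wu and J. M. Yang, Phys. Rev. D **79**, 054003 (2009).

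[6] Z. Heng, G. Lu, L. Wu and J. M. Yang, arXiv:0904.0597.

[7] D. Bardhan, G. Bhattacharyya, D. Ghosh, M. Patra and S. Raychaudhuri, arXiv:1601.04165.

[8] K. Agashe et al., Top quark working group report, arXiv:1311.2028.

[9] E. E. Jenkins, A. V. Manohar and M. Trott, JHEP **01**, 035 (2014); J. de Blas, M. Chala and J. Santiago, arXiv:1507.00757.

[10] C. Greub, T. Hurth, M. Misiak and D. Wyler, Phys. Lett. B **382**, 415 (1996), hep-ph/9603417.

[11] C. Greub, T. Hurth and D. Wyler, Phys. Rev. D **54**, 3350 (1996).

[12] V. A. Smirnov, Commun. Math. Phys. **134**, 109 (1990); M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).

[13] CMS Collaboration, Phys. Rev. D **98**, 112014 (2018).

[14] S. Bar-Shalom and J. Wudka, arXiv:2612.29509.
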